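# Rational and transcendental dynamical zeta functions for birational transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the dynamical zeta function of a birational transformation of two variables, of complexity $\lambda>1$, is rational. Isolated periodic points are counted with multiplicity on an algebraically stable surface. The zeta function is rational if the transverse multiplier is constant on every curve of periodic points, and transcendental otherwise. For transformations of the plane, the first case is exactly the one where the known count $\lambda^n+o(\lambda^n)$ improves to $\lambda^n+O(1)$. Both cases occur in the two-parameter family of Abarenkova, Anglès d'Auriac, Boukraa, Hassani and Maillard. Outside the integrable values, its zeta function is an explicit rational function, except on two lines of parameters. On these lines it is transcendental, and in general it is an infinite product with the unit circle as natural boundary.

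## I. Introduction

The complexity of an algebraic mapping can be measured by the degrees of its iterates, or by the numbers $P_n$ of its points of period $n$. The first measure gives the Arnold complexity, or dynamical degree, $\lambda$. The second is encoded in the zeta function of Artin and Mazur [2],
$$\zeta(t)=\exp\sum_{n\ge1}P_n\frac{t^n}{n}.$$
Abarenkova *et al.* [1] compared the two on a family $k_{\alpha,\epsilon}$ coming from lattice statistical mechanics:
$$u'=1-u+u/v,\qquad v'=\epsilon+v-v/u+\alpha u'. \tag{1}$$
With $w=v/u$ and $\beta=1+\epsilon$, it is the product $k=\tau\circ\sigma$ of two involutions:
$$\sigma(u,w)=(1+1/w-u,\ w),\qquad \tau(u,w)=(u,\ \alpha+\beta/u-w). \tag{2}$$
For $\alpha=0$ the variables $y=1-uw$, $z=(1-u)w$ give
$$k_\epsilon(y,z)=\Big(z+1-\epsilon,\ y\,\frac{z-\epsilon}{z+1}\Big). \tag{3}$$
From series expansions, they conjectured rational expressions for $\zeta$, with smallest pole $1/\lambda$.

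Much has been proved since. Diller and Favre [3] showed that degree growth is governed by a finite matrix on a suitable "stable" surface. When there is no curve of periodic points, the Lefschetz formula then gives $P_n$ [3,4]. Bedford and Diller treated the generic case of (3) in this way [5], and obtained the generic complexity of (1) [6].

Curves of periodic points are the main difficulty, and (1) has them whenever $\alpha\neq0$. Using Saito's formula [7], Iwasaki and Uehara [8] bounded their contribution for maps preserving a two-form, under a hypothesis on its poles. Further estimates are due to Xie [9] and to Dinh, Nguyên and Truong [10]. Recently Li [11] proved that $P_n=\lambda^n+o(\lambda^n)$ for every birational surface map with $\lambda>1$, with or without multiplicities. This settles the equality of the two growth rates, but it does not decide whether $\zeta$ is rational.

Here we decide this question for all stable maps with $\lambda>1$, counting with multiplicity. *The zeta function is rational if the transverse multiplier is constant along each curve of periodic points, and transcendental otherwise* (Theorem 1). We then treat all non-integrable members of the family (Theorem 2). The generic formulas of [1] are correct, but rationality *fails* for $\alpha\ne0$ and $\epsilon=1$ or $-1/2$, although $\lambda$ keeps its generic value there.

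## II. Complexity growth and Lefschetz numbers

Let $f$ be a birational transformation of a smooth complex projective surface $X$, with indeterminacy set $I(f)$. A *singular orbit* is an orbit segment $p_0,\dots,p_m$ with $p_0\in I(f^{-1})$ and $p_m\in I(f)$. The map is (algebraically) *stable* if it has no singular orbit. We use three results of [3]:

- Every $f$ becomes stable after finitely many blow-ups.
- If $f$ is stable, then $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$, and $\lambda$ is the spectral radius of $f^*$ on this space.
- If moreover $\lambda>1$, it is a simple eigenvalue, and the other eigenvalues on this space have modulus at most 1.

The rest of the cohomology comes from holomorphic forms by conjugation and duality, so $(f^n)^*=(f^*)^n$ holds there too. Let $\Gamma_n$ be the graph of $f^n$ and $\Delta$ the diagonal. For stable $f$, the Lefschetz numbers $L_n=\Gamma_n\cdot\Delta$ therefore satisfy
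$$\zeta_L(t):=\exp\sum_{n\geq1} L_n\frac{t^n}{n}=\prod_{i=0}^4\det(1-tf^*|H^i)^{(-1)^{i+1}}.$$
If $X$ is rational and $\lambda>1$, this gives
$$\zeta_L(t)=\frac1{(1-t)^2\chi(t)},\qquad \chi(t)=\det(1-tf^*|\operatorname{Pic}X),\qquad L_n=\lambda^n+O(1). \tag{4}$$

Call a singular orbit *simple* if the following hold:

- $f$ is a local isomorphism at $p_0,\dots,p_{m-1}$.
- One blow-up resolves $f^{-1}$ at $p_0$, and one resolves $f$ at $p_m$. The two exceptional curves are sent onto curves $W$ and $W'$ respectively.
- $W$ contains no $p_i$.

Blowing up a simple singular orbit replaces $\chi$ by (Appendix A)
$$\chi(t)\Big(1+t^{m+2}\sum_{n\ge0}t^n\;W'\cdot(f^*)^nW\Big). \tag{5}$$

All the singular orbits below are simple. Each runs along an invariant curve on which $k^2$ acts by non-trivial translations, and which carries one point of $I(k)$ and one of $I(k^{-1})$. If some $p_i$ with $i<m$ lay on a contracted curve, we would get $p_{i+1}=p_0$, which is impossible. The other conditions are visible on the formulas.

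### A. Complexity growth for $\alpha=0$

We exclude the integrable values $\epsilon=-1,0,1/3,1/2,1$ and recall the geometry of (3) on $\mathbb P^1\times\mathbb P^1$ [3,5]. The map contracts $z=\epsilon$ to $(1,0)$ and $z=-1$ to $(-\epsilon,\infty)$. It blows up $(0,-1)$ to $y=-\epsilon$ and $(\infty,\epsilon)$ to $y=1$.

The line $\Lambda=\{y=z+1\}$ is invariant, with action $z\mapsto z-\epsilon$. So is the union $\Lambda'$ of the two lines at infinity, with action
$$(y,\infty)\mapsto(\infty,y)\mapsto(y+1-\epsilon,\infty).$$
There is thus a singular orbit $p_0,\dots,p_m$ exactly when
$$\epsilon=\frac1m\quad(m\ge4)\qquad\text{or}\qquad\epsilon=\frac{m-1}{m+3}\quad(m\ge7\text{ odd}). \tag{6}$$
It lies on $\Lambda$ in the first case and on $\Lambda'$ in the second. Blowing it up makes $k_\epsilon$ stable.

Let $h_y,h_z$ be the classes of the lines $y=\text{const}$ and $z=\text{const}$. Then $k^*h_y=h_z$ and $k^*h_z=h_y+h_z$, while $W\sim h_z$ and $W'\sim h_y$. Hence
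$$\chi=1-t-t^2\ \ \text{in general},\qquad \chi=1-t-t^2+t^{m+2}\ \ \text{in the cases (6)}. \tag{7}$$

### B. Complexity growth for $\alpha\neq0$

We exclude $\epsilon=0,-1$. Let $X$ be $\mathbb P^1\times\mathbb P^1$, with coordinates $(u,w)$, blown up at
$$(\infty,0),\quad(\infty,\alpha),\quad(0,\infty),\quad(1,\infty).$$
Call the exceptional curves $F_0,F_\alpha,G_0,G_1$, and let $A,B$ be the strict transforms of $u=\infty$ and $w=\infty$. These six curves form a basis of $\operatorname{Pic}X$. This is a symmetric variant of the surface of [6], where the values (10) and the polynomial (11) below were obtained.

The change of variables $(u,w)\mapsto(w/\alpha,\alpha u/\beta)$ exchanges $\sigma$ with $\tau$, $A$ with $B$, and the $F$'s with the $G$'s. It conjugates $k_{\alpha,\epsilon}$ to the inverse of $k_{\alpha/\beta,\epsilon^*}$, where
$$\epsilon^*=-\epsilon/(1+\epsilon). \tag{8}$$

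The involution $\tau$ is an automorphism away from the fibre over $u=0$. Near that fibre it reads $uw\mapsto\beta+\alpha u-uw$. Use the coordinate $\eta=(u-i)w$ on $G_i$. Then $\tau$ contracts the line $u=0$ to the point $\eta=\beta$ of $G_0$, and blows up that point to the same line. The description of $\sigma$ is symmetric. One finds
$$k:G_0\to G_1,\ \ \eta\mapsto\eta-1;\qquad k:G_1\to G_0,\ \ \eta\mapsto\eta+\epsilon. \tag{9}$$

On these two curves, $I(k^{-1})$ is the point $\eta=\beta$ of $G_0$, and $I(k)$ is the point $\eta=-\epsilon$ of $G_1$. The first reaches the second in $m=2i+1$ steps when $\epsilon+i(\epsilon-1)=-\epsilon$. By (8), singular orbits therefore occur exactly when
$$\epsilon\ \text{ or }\ \epsilon^*\ \text{ equals }\ \frac{m-1}{m+3},\qquad m\ge3\text{ odd}. \tag{10}$$
There is then only one singular orbit, and we blow it up.

On the surface before this last blow-up, both involutions fix the classes $A$ and $B$. Modulo these classes, $\sigma^*$ fixes $F_\alpha$, exchanges $G_0$ and $G_1$, and sends $F_0$ to $G_0+G_1$. The action of $\tau^*$ is symmetric. Thus $k^*=\sigma^*\tau^*$ is given by
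$$F_0\mapsto F_\alpha,\qquad F_\alpha\mapsto G_0+G_1,\qquad G_0\mapsto F_\alpha+G_0+G_1,\qquad G_1\mapsto G_0 .$$
Outside (10) we get
$$\chi=(1-t)^2(1-t-2t^2-t^3). \tag{11}$$

In the cases (10) we may assume that the singular orbit lies on $G_0\cup G_1$. Then $W=\{(u-1)w=1\}\equiv F_\alpha+G_0$. The curve $W'=\{u=0\}$ meets $G_0$ once and misses the five other basis curves. The series in (5) is
$$1+2t+5t^2+\dots=\frac{1+t+t^2}{1-t-2t^2-t^3},$$
so that
$$\chi=(1-t)^2\big(1-t-2t^2-t^3+t^{m+2}(1+t+t^2)\big). \tag{12}$$
The polynomials (7), (11) and (12) all have a root in $(0,1)$, so $\lambda>1$ in every case.

## III. Dynamical zeta function and curves of periodic points

Let $f$ be stable, with $\lambda>1$. View $Z_n=\Gamma_n\cap\Delta$ as a subscheme of $X$. It is the same for $f$ and $f^{-1}$.

By stability, every point has a complete forward orbit or a complete backward orbit. A point of $Z_n$ is therefore an ordinary periodic point of $f$ or of $f^{-1}$. Near it, the ideal $\mathcal I_n$ of $Z_n$ is generated by the two components of $f^{\pm n}-\mathrm{id}$. Write
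$$\mathcal I_n=\mathcal O(-D_n)\,\mathcal R_n,\qquad \iota_n(x)=\dim\mathcal O_x/\mathcal R_{n,x}<\infty,$$
where $D_n$ is the divisorial part of $Z_n$.

A *curve of periodic points* is an irreducible curve contained in some $Z_n$. Since $\lambda>1$, there are only finitely many (Cantat [12]; see [9, Theorem 6.4 of the arXiv version]). Let $\mathcal C$ be their union. By stability $f^{\pm1}$ contracts none of them, so $f$ permutes them. Each cycle therefore lies either inside $\mathcal C$ or outside it. We define
$$P_n=\sum_{x\notin\mathcal C}\iota_n(x),\qquad H(t)=\sum_{n\ge1}P_nt^n=t\,\frac{\zeta'(t)}{\zeta(t)},\qquad Q_n=L_n-P_n .$$
Thus $P_n$ counts the isolated periodic points with multiplicity. Other conventions are discussed in Section IV.

For a curve $C\subset Z_n$, the *multiplier* is the non-zero rational function
$$\mu_{C,n}=\det Df^n|_C .$$
Wherever $f^n$ is holomorphic on $C$, its eigenvalues are $1$ and $\mu_{C,n}$. Since $\mu_{C,nj}=\mu_{C,n}^j$, being constant does not depend on $n$. Below, $\varphi$ is Euler's function.

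**Theorem 1.** *Let $f$ be a stable birational transformation with $\lambda>1$.*

*(a) If every curve of periodic points has constant multiplier, then $\zeta$ is rational. More precisely, there are integers $N\geq1$ and $e_d$ such that*
$$\zeta(t)=\zeta_L(t)\prod_{d\mid N}(1-t^d)^{e_d}. \tag{13}$$

*(b) Otherwise $\zeta$ and $H$ are transcendental over $\mathbb C(t)$, and there are integers $N,\delta\ge1$ such that*
$$Q_{Nj}\ \ge\ Q_N+\delta\sum_{d\mid j,\ d>1}d\,\varphi(d)\qquad(j\ge1). \tag{14}$$

*Which case occurs does not depend on the stable model.*

By (4), on a rational surface *one has $P_n=\lambda^n+O(1)$ if and only if $\zeta$ is rational.*

The proof uses four lemmas, proved in Appendices B, C and D. The first is a variant of Saito's formula [7,8] which displays the multipliers. The second is the argument of Shub and Sullivan [13], stated for ideals.

**Lemma 1.** *Let $K$ be the canonical class and $D_n=\sum m_CC$. Then*
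$$Q_n=\sum_{x\in\mathcal C}\iota_n(x)-D_n\cdot(D_n+K)+\sum_Cm_C\deg\mu_{C,n}. \tag{15}$$

**Lemma 2.** *Let $g$ be a holomorphic or formal germ fixing a point. The components of $g^j-\mathrm{id}$ and those of $g-\mathrm{id}$ generate the same ideal, unless $Dg$ has an eigenvalue $\nu\ne1$ with $\nu^j=1$.*

**Lemma 3.** *Let a germ $g$ fix a smooth curve $C$ pointwise, with non-constant multiplier $\mu$. Suppose that $\mu(x)=\omega$ is a root of unity of order $d>1$, and let $e$ be the order of vanishing of $\mu-\omega$ at $x$. Suppose that $C$ is the divisorial part of the fixed scheme of $g^d$, and let $\iota$ be the colength of the residual ideal at $x$. Then $\iota+e$ is a multiple of $d$, and $\iota+e\ge de$.*

**Lemma 4.** *Let $q_j$ be integers tending to infinity, such that $q_{jp}\equiv q_j \pmod{p(p-1)}$ for all $j\ge1$ and all primes $p>p_0$. Then $\sum q_jt^j$ is transcendental over $\mathbb C(t)$.*

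Fix $N$ such that $\mathcal C\subset Z_N$ and each constant multiplier $\mu_{C,N}$ is either 1 or not a root of unity.

### A. Constant multipliers

Let $x\in\mathcal C$ have exact period $r$, so that $r\mid N$. Replacing $f$ by $f^{-1}$ if necessary, assume that its forward orbit is defined. By the choice of $N$, any eigenvalue $\nu$ of $Df^r(x)$ which is a root of unity satisfies $\nu^{N/r}=1$.

Put $n'=\gcd(n,N)$. If $r\nmid n$, then $x$ lies in neither $Z_n$ nor $Z_{n'}$. If $r\mid n$, then $\nu^{n/r}=1$ implies $\nu^{n'/r}=1$. Lemma 2, applied to $f^{n'}$, then gives $Z_n=Z_{n'}$ near $x$.

The last sum in (15) vanishes, so $Q_n=Q_{n'}$. By Möbius inversion,
$$Q_n=\sum_{d\mid\gcd(n,N)}d\,e_d,\qquad e_d\in\mathbb Q,$$
which is (13).

It remains to see that the $e_d$ are integers. By Dold's theorem [14], the fixed point indices of the iterates at an isolated cycle form a sequence of the form $\sum_{d\mid n}d\,a_d$ with $a_d\in\mathbb Z$. The same holds for the traces of the powers of an integer matrix. It therefore holds for $P_n$, for $L_n$, and for $Q_n$. This proves (a).

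### B. Non-constant multipliers

Put $g=f^N$, $\mu=\det Dg|_{\mathcal C}$ and $\delta=\sum_C\deg\mu_{C,N}\ge1$. At each $x\in\mathcal C$, one of $g^{\pm1}$ is holomorphic, with eigenvalues $1$ and $\mu(x)^{\pm1}$.

If $\mu(x)\neq1$, one of the equations of $Z_N$ has non-zero differential at $x$. So $Z_N$ is a smooth reduced curve near $x$, and $\iota_N(x)=0$. In particular, curves with non-constant multiplier have $m_C=1$.

By Lemma 2, $Z_{Nj}=Z_N$ near $x$ unless $\mu(x)$ is a root of unity of order $d>1$ dividing $j$. In that case $Z_{Nj}=Z_{Nd}$ near $x$. For given $j$ there are finitely many such points, so $D_{Nj}=D_N$.

The last term of (15) is now $j\delta$. Each value $\omega$ is taken $\delta$ times by $\mu$ on the curves where it is not constant, counting with the orders $e_x$ of $\mu-\omega$. Hence
$$Q_{Nj}=Q_N+\sum_{\omega^j=1,\ \omega\ne1}c(\omega),\qquad c(\omega)=\sum_{\mu(x)=\omega}\big(\iota_{Nd}(x)+e_x\big), \tag{16}$$
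where $d$ is the order of $\omega$. By Lemma 3, $d$ divides $c(\omega)$ and $c(\omega)\ge d\delta$. This gives (14).

We have no useful upper bound for the local multiplicities in (16), so we obtain transcendence from congruences. Put $q_j=Q_{Nj}$ and let $p$ be a prime. The difference $q_{jp}-q_j$ is the sum of $c(\omega)$ over the set
$$\{\omega:\ \omega^{jp}=1,\ \omega^j\neq1\}. \tag{17}$$
All these roots have order divisible by $p$. So $p$ divides $q_{jp}-q_j$.

Now $X$ and $f$ are defined over a finitely generated field $\mathbb K\subset\mathbb C$. An automorphism $\gamma$ of $\mathbb C$ over $\mathbb K$ preserves the schemes $Z_n$ and commutes with $\mu$. Therefore $c(\gamma\omega)=c(\omega)$.

The algebraic numbers in $\mathbb K$ form a number field. So, for $p$ larger than some $p_0$, every element of $\mathbb Z_p^*$ is induced by such a $\gamma$ on the roots of unity of $p$-power order, with $\gamma$ fixing the roots of order prime to $p$. The subgroup of order $p-1$ of $\mathbb Z_p^*$ acts freely on (17). So $p-1$ also divides $q_{jp}-q_j$.

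By Lemma 4, $\sum Q_{Nj}t^j$ is transcendental. If $\zeta$ were algebraic, $H$ would be too. If $H$ were algebraic, so would be $\sum Q_nt^n$ and its average over the rotations by $N$-th roots of unity, which is $\sum Q_{Nj}t^{Nj}$. This proves (b).

It remains to compare models. If a rational two-form $\Omega$ has order $a$ along $C\subset Z_N$, then in local coordinates one sees that
$$(g^*\Omega/\Omega)|_C=\mu^{a+1}. \tag{18}$$
A curve which survives in a second stable model keeps its multiplier. Suppose instead that $C$ is contracted there to a point $x'$. One of $g^{\pm1}$, say $g$, is holomorphic at $x'$, and it fixes $x'$. Take $\Omega$ regular and non-zero at $x'$. Then $a\ge1$, and the left side of (18) is constant, so $\mu$ is constant. Curves with non-constant multiplier are thus present in every stable model. This completes the proof of Theorem 1. ∎

We now apply this to the family, on the stable surfaces of Section II.

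**Theorem 2.** *Let $\alpha,\epsilon\in\mathbb C$.*

*(i) If $\alpha=0$ and $\epsilon\ne-1,0,1/3,1/2,1$, then*
$$\zeta(t)=\frac{1-t^2}{1-t-t^2+t^{m+2}} \tag{19}$$
*in the cases (6). For all other $\epsilon$ the term $t^{m+2}$ is absent.*

*(ii) If $\alpha\neq0$ and $\epsilon\ne-1,-1/2,0,1$, then*
$$\zeta(t)=\frac{(1-t^2)(1+t)}{1-t-2t^2-t^3+t^{m+2}(1+t+t^2)} \tag{20}$$
*in the cases (10). For all other $\epsilon$ the term containing $t^{m+2}$ is absent.*

*(iii) If $\alpha\ne0$ and $\epsilon=1$ or $-1/2$, then $\zeta$ is transcendental. If moreover $\alpha$ is a transcendental number, then*
$$\zeta(t)=\frac{(1-t^2)(1+t)}{1-t-2t^2-t^3}\ \prod_{d\ge2}\big(1-t^{2d}\big)^{\varphi(d)}, \tag{21}$$
*and $|t|=1$ is a natural boundary.*

### C. Dynamical zeta functions for $\alpha=0$

We extend the argument of [5] to the values (6). The only periodic point on $\Lambda\cup\Lambda'$ is $(\infty,\infty)$. As in [1], we leave this point out of the count. In the coordinates $a=1/y$, $b=1/z$,
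$$k(a,b)=\Big(\frac{b}{1+(1-\epsilon)b},\ \frac{a(1+b)}{1-\epsilon b}\Big).$$
Eliminating $a$ from the fixed point equations gives $2\epsilon b^2+O(b^3)=0$. The multiplicity for $k$ is therefore 2.

The lowest terms of $k^2-\mathrm{id}$ are
$$a\big((1+\epsilon)b-(1-\epsilon)a\big),\qquad b\big((1+\epsilon)a-(1-\epsilon)b\big).$$
They are coprime because $\epsilon\ne0,1$, so the multiplicity for $k^2$ is 4. By Lemma 2 the point is isolated in every $Z_n$, with multiplicity $3+(-1)^n$.

A curve of periodic points would have to miss $\Lambda\cup\Lambda'$. One of these two ample curves contains no blown-up point, so the curve would be exceptional. But each exceptional curve meets $\Lambda\cup\Lambda'$. Hence $\mathcal C$ is empty, and the count is $L_n-3-(-1)^n$. With (4) and (7), this gives (i).

### D. Dynamical zeta functions for $\alpha\ne0$

The symmetry (8) preserves $\zeta$, so we may assume that $\epsilon^*$ is not a positive real number. Appendix E describes $Z_n$ near $A\cup B$:

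- For odd $n$, it consists of three simple points.
- For even $n$ and $\epsilon\neq1$, its divisorial part is $A+B$, with multiplier 1. One has $\iota_n=1$ at the five points $A\cap B$, $A\cap F_0$, $A\cap F_\alpha$, $B\cap G_0$, $B\cap G_1$, and $\iota_n=0$ elsewhere.
- For even $n$ and $\epsilon=1$, the divisorial part is $A+B+G_0+G_1$. The only other change is that $\iota_n=0$ at the two points $B\cap G_i$.

Let $C\ne A,B$ be a curve of periodic points. Since $k^2$ translates $F_0$ and $F_\alpha$ non-trivially, $C$ misses the fibre $A\cup F_0\cup F_\alpha$ of $u$. So $u$ is constant on $C$.

The curve $C$ cannot be a line $u=u_0$. Indeed $\sigma k\sigma=k^{-1}$, so $\sigma(C)=\{u=1-u_0+1/w\}$ would also be a curve of periodic points, and $u$ is not constant on it. The remaining candidates are the $G_i$ and the exceptional curves over the singular orbit. By (9), all of them contain non-periodic points when $\epsilon\neq1$.

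For $\epsilon\ne1$ we thus have $\mathcal C=A\cup B$. Since $A^2=B^2=-2$, $A\cdot B=1$ and $K\cdot A=K\cdot B=0$, Lemma 1 gives
$$Q_n=3\quad(n\text{ odd}),\qquad Q_n=5+2=7\quad(n\text{ even}).$$
Therefore $\zeta=(1-t)^3(1-t^2)^2\zeta_L$. With (4), (11) and (12), this gives (ii).

### E. Dynamical zeta function for $\alpha\ne0$, $\epsilon=1$

Now $\mathcal C=A\cup B\cup G_0\cup G_1$ and $N=2$. Near $G_0$, away from $\eta=0,\infty$, use the coordinates
$$J=(u-1)(uw-1),\qquad s=\frac u{u-1}.$$
The curve $G_0$ is $s=0$, and $J=1-\eta$ on it. With $\psi(s)=s/(1-s)^2=\psi(1/s)$, the involutions (2) become
$$\sigma(J,s)=\Big(J,\frac{J-1}{Js}\Big),\qquad\tau(J,s)=\big(\alpha\psi(s)-J,\ s\big).$$
Put $r=s/(J-1)$ and $\theta=1-\alpha r/(1-Jr)^2$. Then $k^2(J,s)=(J',s')$, where
$$s'=(J+1/\theta)\,r,\qquad J'=J+\alpha\big(\psi(s')-\psi(Jr)\big). \tag{22}$$
The multiplier on $G_0$ is
$$\mu=\frac{J+1}{J-1},$$
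which is not constant. By Theorem 1, $\zeta$ is transcendental.

To prove (21), let $\omega$ have order $d>1$ and let $\mu(J_\omega)=\omega$. Write $(J^{(d)},s^{(d)})$ for the $d$-th iterate of (22). At $(J_\omega,0)$ the ideal $\mathcal R_{2d}$ is generated by
$$U=\frac{J^{(d)}-J}{\alpha s},\qquad V=\frac{s^{(d)}-s}{s}.$$
These are power series in $J-J_\omega$ and $s$, with coefficients in $\overline{\mathbb Q}[\alpha]$.

Set $\alpha=0$ in these series. Then $V=\mu(J)^d-1$ has a simple zero at $J_\omega$. With $\rho=J_\omega/(J_\omega-1)=(1+\omega)/2$,
$$U(J_\omega,s)=\frac1s\sum_{i=0}^{d-1}\big(\psi(\omega^{i+1}s)-\psi(\rho\,\omega^is)\big)=d^2(1-\rho^d)\,s^{d-1}+\cdots .$$
Since $|\rho|<1$, the colength of $(U,V)$ at $\alpha=0$ is $d-1$.

Let $\mathfrak m$ be the maximal ideal. By Nakayama's lemma, $(U,V)$ has colength at most $d-1$ if and only if $(U,V)+\mathfrak m^d$ does. The latter is a lower bound on the rank of a finite matrix over $\overline{\mathbb Q}[\alpha]$. It holds at $\alpha=0$, hence for every transcendental $\alpha$. Lemma 3 then forces $\iota_{2d}+1=d$.

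The map $k$ sends a neighbourhood of $G_0$ isomorphically onto a neighbourhood of $G_1$. Hence $\delta=2$ and $c(\omega)=2d$. Also $D_2^2=0$ and $K\cdot D_2=-2$, so Lemma 1 gives $Q_2=3+2+2=7$. For odd $n$ we still have $Q_n=3$, because $k$ exchanges $G_0$ and $G_1$. By (16),
$$Q_{2j}=7+2\sum_{d\mid j,\ d>1}d\,\varphi(d),$$
which gives (21).

By the Pólya–Carlson theorem [16], an integer power series converging in the unit disc is rational or has the unit circle as natural boundary. The series $\sum Q_nt^n$ converges in the disc and is not rational. It therefore has a natural boundary, and so does $\zeta$. The case $\epsilon=-1/2$ follows from (8). This completes the proof of Theorem 2. ∎

## IV. Comments and open questions

The criterion of Theorem 1 is easy to check. For an automorphism the multipliers have no poles, so $\zeta$ is rational. The same holds on every non-rational surface, where a map with $\lambda>1$ is conjugate to an automorphism [3]. If $f$ preserves a rational two-form up to a constant factor, (18) shows that only its simple poles can carry a non-constant multiplier. This is what happens in (21): the map (2) preserves $du\wedge dw$, which has simple poles on the $G_i$. In particular, the hypothesis on poles in the $O(1)$ estimate of [8] cannot be dropped.

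One may prefer to count the points of $\mathcal C$ which are isolated in $Z_n$, or to discard the cycles meeting $I(f^{\pm1})$. Either change involves finitely many points. (A point of the first kind is isolated in some $Z_r$ with $r\mid N$.) By Lemma 2, each such point contributes a periodic sequence. The alternative for $H(t)$, and the criterion for an $O(1)$ error, are thus unaffected. Multiplicities, on the other hand, are needed in Theorem 2: at $\alpha=0$, $\epsilon=3$, the 3-cycle listed in [1] merges with the fixed point.

Outside the values (6) and (10), Theorem 2 counts exactly the regular cycles in the affine plane. At these values it also counts any cycle passing through the blown-up singular orbit. Such a cycle exists when $\epsilon=(m-1)/(m+3)$ with $m=4i+1$. Indeed $p_{2i+1}$ is then the point $\eta=0$ of $G_1$, where $D\tau=-\mathrm{id}$. So $\tau$ fixes the exceptional curve over it pointwise. Its conjugate $k^{m+2}\sigma$ then fixes the line $u=0$ pointwise. The point $(u,w)=(0,-1)$ is fixed by $\sigma$, so it has period $m+2$.

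This accounts for the two coefficients of the series in [1] which differ from ours. They are 177 instead of 188 for $\alpha=0$, $\epsilon=2/3$, $n=11$, and 198 instead of 205 for $\alpha\neq0$, $\epsilon=1/2$, $n=7$. In each case the difference is one such cycle.

Transcendental zeta functions are familiar in positive characteristic, where they come from inseparability [17,18]. Here they come from resonances along a single curve. We do not know whether the unit circle is a natural boundary throughout case (b). This would follow from a subexponential bound on $Q_n$. The corresponding classification without multiplicities also remains open.

## Appendix A: Blowing up a singular orbit

This calculation is of the type used in [3,19]. Let $E_i$ be the exceptional curve over $p_i$, and $\hat f$ the lifted map. Then $\hat f^*E_i=E_{i-1}$ for $i\geq1$, and $\hat f^*E_0=W$.

Let $h$ be a class pulled back from $X$. By the projection formula, $\hat f^*h\cdot E_m=h\cdot W'$, and $\hat f^*h\cdot E_i=0$ for $i<m$. Thus
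$$\hat f^*h=f^*h-(h\cdot W')E_m .$$
Eliminating the $E_i$ shows that $\det(1-t\hat f^*)$ is the determinant of
$$h\mapsto h-tf^*h+t^{m+2}(h\cdot W')W .$$
This is a rank one perturbation of $1-tf^*$, and (5) follows.

## Appendix B: The fixed point formula

We prove Lemma 1. At each point of $Z_n$, one of the projections $\pi_1,\pi_2:\Gamma_n\to X$ is a local isomorphism. So $\Gamma_n$ is smooth near $Z_n$. Let $\mathcal N$ be its normal bundle.

The residual intersection theorem [15, Theorem 9.2] expresses $\Gamma_n\cdot\Delta$ as the degree of
$$c(\mathcal N)\cap s(D_n,\Delta)+c\big(\mathcal N\otimes\mathcal O(-D_n)\big)\cap s(R,\Delta).$$
Here $c$ and $s$ are Chern and Segre classes, and $R$ is the scheme defined by $\mathcal R_n$. It is finite and locally defined by two equations, so the second term has degree equal to its length. Since $s(D_n,\Delta)=D_n-D_n^2$,
$$L_n=c_1(\mathcal N)\cdot D_n-D_n^2+\sum_{x\in X}\iota_n(x).$$

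Let $T_i$ be the ramification divisor of $\pi_i$. By adjunction,
$$c_1(\mathcal N)=K_{\Gamma_n}-\pi_1^*K-\pi_2^*K=T_1-\pi_2^*K .$$
On the normalization of a component $C$ of $D_n$, the function $\mu_{C,n}=\det d\pi_2/\det d\pi_1$ has divisor $T_2|_C-T_1|_C$. The two terms have disjoint supports, so $T_1\cdot C=\deg\mu_{C,n}$. Hence $c_1(\mathcal N)\cdot C=\deg\mu_{C,n}-K\cdot C$. Subtracting $P_n$ gives (15). ∎

## Appendix C: Local multiplicities

*Proof of Lemma 2.* One can write
$$g^{i+1}(x)-g^i(x)=M_i(x)\big(g(x)-x\big),$$
where the matrix $M_i$ equals $(Dg)^i$ at the fixed point. Summing gives $g^j-\mathrm{id}=M\cdot(g-\mathrm{id})$. At the fixed point, $M$ has eigenvalues $1+\nu+\dots+\nu^{j-1}$. These are non-zero by hypothesis, so $M$ is invertible. ∎

*Proof of Lemma 3.* By the Poincaré–Dulac theorem, there are formal coordinates in which $g$ commutes with its linear part $S(x,y)=(x,\omega y)$. Then $g=S\circ g_0$, where $g_0$ is tangent to the identity and
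$$g_0(x,y)=\big(x+a_0(x,y^d),\ y+y\,b(x,y^d)\big).$$
The fixed ideal of $g$ is $(y,a_0(x,0))$. It defines a curve, so $a_0=y^da(x,y^d)$ and $C=\{y=0\}$. Also $\mu=\omega(1+b(x,0))$, so $b(x,0)$ has order $e$.

Since $g^d=g_0^d$, Lemma 2 shows that the fixed ideal of $g^d$ is
$$y\cdot\big(y^{d-1}a(x,y^d),\ b(x,y^d)\big).$$
Intersection numbers are additive, and $\mathbb C[[x,y]]$ is free of rank $d$ over $\mathbb C[[x,y^d]]$. Therefore
$$\iota=(d-1)e+d\,\dim\mathbb C[[x,Y]]/\big(a(x,Y),b(x,Y)\big),$$
which proves both assertions. ∎

## Appendix D: A transcendence criterion

We prove Lemma 4. Suppose that $\Phi=\sum q_jt^j$ is algebraic. We shall show that its singularities are roots of unity, by reducing modulo large primes.

Let $\kappa$ be an algebraically closed field and $\Psi$ an element algebraic over $\kappa(t)$. Call $s\in\kappa^*$ *regular* for $\Psi$ if all roots of its minimal polynomial lie in $\kappa[[t-s]]$, and *singular* otherwise. The elements regular at a given $s$ form a $\kappa$-algebra.

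Since $\Phi$ has rational coefficients, it satisfies an absolutely irreducible equation $M(t,\Phi)=0$ with $M\in\mathbb Z[t,Y]$. Let $S\subset\overline{\mathbb Q}^*$ be its finite set of singular points. For a prime $\ell$, choose a place of $\overline{\mathbb Q}$ above $\ell$. Let $S_\ell\subset\overline{\mathbb F}_\ell^*$ be the singular set of the reduction $\bar\Phi$.

For large $\ell$, the reduction $\bar M$ is absolutely irreducible (Noether–Ostrowski), of the same degree in $Y$, and has non-zero discriminant. This has two consequences for large $\ell$.

- By Hensel's lemma, $S_\ell$ consists of zeros of the discriminant or of the leading coefficient. So $|S_\ell|\le b$, with $b$ independent of $\ell$.
- Each $s\in S$ reduces into $S_\ell$. Indeed $M$ has a Puiseux root at $s$ containing a negative or fractional power of $t-s$. By Eisenstein's theorem its coefficients are integral at all large $\ell$, so it reduces to a root of $\bar M$ with the same property.

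Fix such an $\ell$. Let $T$ be the least common multiple of the orders of the elements of $S_\ell$; it is prime to $\ell$. For any $a$ prime to $T$, Dirichlet's theorem gives a prime $p>p_0$ with $p\equiv1\pmod\ell$ and $p\equiv a\pmod T$. Then $q_{jp}\equiv q_j\pmod\ell$ for all $j$, which means
$$\sum_{\xi^p=1}\bar\Phi(\xi t)=\bar\Phi(t^p).$$

Let $s\in S_\ell$. For $\xi\ne1$ the order of $\xi s$ is divisible by $p$, so $\xi s\notin S_\ell$. Exactly one term on the left is thus singular at $s$, and so the right side is singular at $s$. This forces $s^p\in S_\ell$, since otherwise $\bar M(t^p,Y)$ would have all its roots in $\overline{\mathbb F}_\ell[[t-s]]$.

Thus $s^a\in S_\ell$ for all $a$ prime to $T$. The order $n$ of $s$ therefore satisfies $\varphi(n)\le b$. It follows that $s^{n_0}=1$, where $n_0$ depends only on $b$. Each $s\in S$ satisfies this equation at infinitely many places, hence in $\overline{\mathbb Q}$.

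So $\Phi$ has no singularity in $0<|t|<1$, and it converges in the unit disc. An algebraic function has no natural boundary, so $\Phi$ is rational by Pólya–Carlson. Its poles are $n_0$-th roots of unity. Hence $q_j=R(j)$ for all large multiples $j$ of $n_0$, with $R\in\mathbb Q[x]$.

For such a $j$ and all large primes $p$,
$$R(j)\equiv R(jp)\equiv R(0)\pmod p .$$
Therefore $q_j=R(0)$, which contradicts $q_j\to\infty$. ∎

## Appendix E: Periodic points at infinity for $\alpha\ne0$

Both involutions are biholomorphic near $A\cup B$. The map $k$ acts by $w\mapsto\alpha-w$ on $A$ and by $u\mapsto1-u$ on $B$. Its fixed points there are $(\infty,\infty)$, $(\infty,\alpha/2)$ and $(1/2,\infty)$. Each has eigenvalues $-1,-1$. This gives the description for odd $n$.

For even $n$, write $k^i(u,w)=(u_i,w_i)$. From (2),
$$u_2-u=\frac1{w_1}-\frac1w,\qquad w_2-w=\frac\beta{u_2}-\frac\beta{u_1}. \tag{23}$$
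So $k^2$ fixes $A$ and $B$ pointwise, with multiplier 1. By Lemma 2 it suffices to compute $\mathcal I_2$.

At $A\cap B$ put $a=1/u$ and $b=1/w$. The ratios $u_1/u$ and $w_1/w$ are holomorphic there, with value $-1$. By (23), $\mathcal I_2=(a^2b,ab^2)=ab\,(a,b)$. Thus $\iota_2=1$.

At any other point $x\in B$, take as coordinates $a=u-u(x)$ and a local equation $c$ of $B$. We choose $c=1/w$ if $u(x)\ne0,1$, and $c=1/\eta$ otherwise. In the latter case $1/w=ac$.

In all cases $w_1/w=-1+O(c)$. (For $u(x)=1$, use $u_1w=1-1/c$.) By (23), $u_2-u$ is a unit times $1/w$. The second generator $c\circ k^2-c$ is divisible by $c$. So $\mathcal I_2=(c)$ when $u(x)\neq0,1$.

At $B\cap G_i$, equation (9) shows that on $G_i=\{a=0\}$
$$c\circ k^2-c=\frac{(1-\epsilon)c^2}{1+(\epsilon-1)c}.$$
Hence $\mathcal I_2=c\,\big(a,(1-\epsilon)c\big)$. For $\epsilon\ne1$ the divisorial part is $B$, and $\iota_2=1$. For $\epsilon=1$ it is $B+G_i$, and $\iota_2=0$. The description along $A$ follows from the symmetry (8), since $\epsilon^*\neq1$.
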